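\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\HH}{\mathbb H}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\noindent{\Large\bfseries Comparing curves by counting crossings with signs}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract.}
Parlier and Xu proved that two closed curves on a surface which meet every curve with $k$ self-intersections equally often also meet every simple curve equally often. We give a one-page proof, based on a signed count of crossings. An independent counting formula yields their three other theorems on this relation, and lowers their bound of $17k$ to $12k+5$.

\section{Introduction}

A closed curve on a surface can be probed by counting how often it crosses other curves. By results of Schrijver \cite{Schrijver} and Otal \cite{Otal}, these numbers, taken together, determine it. Simple test curves are not enough, as Leininger's study of equivalent curves shows \cite{Leininger}, and this suggests sorting test curves by self-intersection. Following Kavi \cite{Kavi} and Parlier and Xu \cite{PX}, call two distinct curves \emph{$k$-equivalent} if each curve with exactly $k$ self-intersections has the same intersection number with both.

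All our curves lie on a closed oriented surface $\Sigma$ of genus at least $2$. Our main purpose is a short proof of the following result, which is Theorem 1.1 of \cite{PX}.

\begin{theorem}\label{thm:main}
If two curves are $k$-equivalent for some $k>0$, then they are $0$-equivalent.
\end{theorem}

The idea of applying Dehn twists to a test curve is taken from \cite{PX}. The difficulty is to show that the crossings created by twisting cannot be removed when the curves involved are not simple. Parlier and Xu do this with their cylinder lemma, which moves self-intersections into a collar one at a time while keeping the curves taut. One can also argue with geodesic currents, by showing that the rescaled twists converge to a multiple of the twisting curve and invoking Bonahon's continuity theorem \cite{Bonahon}.

The proof below needs neither a normal form nor a limit of currents, and it never puts the twisted curve in minimal position. It rests on one observation: \emph{along any lift of the other curve, all the new crossings have the same sign}. A new crossing can therefore only cancel against an old one. This gives, for $\eta$ simple and $\alpha,\gamma$ arbitrary,
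\[
\bigl|\,i(\alpha,D_\eta^n\gamma)-n\,i(\alpha,\eta)\,i(\gamma,\eta)\,\bigr|\le i(\alpha,\gamma),
\]
and Theorem \ref{thm:main} follows at once. For simple $\alpha$ and $\gamma$ this inequality is classical; see the appendix to Expos\'e 4 of \cite{FLP}, or \cite[Proposition 3.4]{FM}. Adding up signs one lift at a time is a standard device from Nielsen theory.

We also give short proofs of the three other theorems in the introduction of \cite{PX}. None of this is needed for Theorem \ref{thm:main}.

\begin{theorem}\label{thm:indep}
Given distinct positive integers $k$ and $k'$, some two curves are $k$-equivalent without being $k'$-equivalent.
\end{theorem}

\begin{theorem}\label{thm:infinite}
Given two distinct curves, there are infinitely many $k$ for which they fail to be $k$-equivalent.
\end{theorem}

\begin{theorem}\label{thm:bound}
Two distinct curves with at most $k$ self-intersections each fail to be $k'$-equivalent for some $k'\le\min\{17k,\,12k+5\}$.
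\end{theorem}

All three come from one exact formula, Lemma \ref{lem:word}. Its test curves run along a given curve and leave it on a chosen side. In this they resemble the examples in \cite[Section 5]{PX}, and the curves used to recover a current from its intersection numbers in \cite{Otal} and \cite{MT}. We do not revisit the corollary of \cite{PX} on finite reference systems, or its extension of Theorem \ref{thm:indep} to finite sets of integers.

\medskip

\noindent{\bf Organization.}
Section \ref{sec:prelim} fixes notation, and Section \ref{sec:main} contains the whole proof of Theorem \ref{thm:main}. Theorems \ref{thm:indep} and \ref{thm:infinite} are proved in Section \ref{sec:word}. Theorem \ref{thm:bound} is proved in Section \ref{sec:bound}, with the help of a lemma from the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Curves and their lifts}

As in \cite{PX}, a \emph{curve} is an unoriented free homotopy class which is essential and primitive. A \emph{$k$-curve} is one with self-intersection number $k$, and $i$ denotes geometric intersection number. Crossings are counted as pairs of parameters, so $i(\gamma,\gamma)=2k$ for a $k$-curve $\gamma$.

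Fix a hyperbolic metric, write $\Sigma=\HH/\Gamma$, and represent curves by closed geodesics. A \emph{lift} of a curve is then a line in $\HH$. Two distinct lifts of closed geodesics never share an endpoint, and distinct lifts of a simple curve are disjoint. We use the standard fact that closed geodesics realize intersection and self-intersection numbers. In terms of lifts, if $w\in\Gamma$ represents a curve, then
\begin{equation}\label{eq:lifts}
i(\delta,w)=\#\bigl(\{\text{lifts of $\delta$ that cross the axis of $w$}\}/\langle w\rangle\bigr).
\end{equation}
The same formula applies to powers, with $i(\delta,w^n)=n\,i(\delta,w)$ for $n\geq1$.

\subsection{Dehn twists}

Let $D_\eta$ be the left Dehn twist along a simple curve $\eta$. To draw $D^n_\eta\gamma$, follow $\gamma$ and, at each crossing with $\eta$, turn left, run $n$ times around $\eta$, and then resume $\gamma$. Being a homeomorphism, $D_\eta$ preserves intersection numbers and sends $k$-curves to $k$-curves.

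\section{From $k$-curves to simple curves}\label{sec:main}

\subsection{The staircase lemma}

\begin{lemma}[The staircase lemma]\label{lem:stairs}
Let $\eta$ be a simple curve, let $\alpha$ and $\gamma$ be any curves, and let $n\ge1$. Then
\[
\bigl|\,i(\alpha,D_\eta^n\gamma)-n\,i(\alpha,\eta)\,i(\gamma,\eta)\,\bigr|\le i(\alpha,\gamma).
\]
\end{lemma}

\begin{proof}
If $i(\alpha,\eta)=0$ or $i(\gamma,\eta)=0$, then $D_\eta$ fixes $\alpha$ or $\gamma$ and the claim is clear. Otherwise take geodesic representatives. If necessary, push $\gamma$ slightly to one side so that it is transverse to $\alpha$ and misses $\alpha\cap\eta$. It still crosses $\alpha$ and $\eta$ minimally, and each of its lifts still meets each lift of $\eta$ at most once.

Let $c$ be the drawing of $D_\eta^n\gamma$ described above. It alternates between \emph{runs} around $\eta$ and \emph{steps} along $\gamma$. The curve $\alpha$ crosses the runs $R=n\,i(\alpha,\eta)\,i(\gamma,\eta)$ times and the steps $S=i(\alpha,\gamma)$ times. Hence $i(\alpha,D_\eta^n\gamma)\le R+S$, and it remains to show that $i(\alpha,D_\eta^n\gamma)\ge R-S$.

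Lift $c$ to a bi-infinite path $\tilde c$ in $\HH$ (Figure \ref{fig:stairs}). Its successive runs lie on lifts $E_j$ of $\eta$, for $j\in\Z$. Let $H_j$ be the half-plane bounded by $E_j$ into which $\tilde c$ moves after the run. The lines $E_j$ and $E_{j+1}$ are disjoint, and the step joining them lies inside $H_j$ and outside $H_{j+1}$. So the half-planes are nested: $H_{j+1}\subset H_j$. Since $c$ always turns left onto $\eta$, the run on $E_j$ has $H_j$ on its right.

An oriented line that enters a half-plane starts outside it and ends inside it. It therefore cannot enter one of the nested half-planes $H_j$ and leave another. Consequently,
\begin{center}
\emph{all crossings of a given lift of $\alpha$ with the runs of $\tilde c$ have the same sign.}
\end{center}

Let $w\in\Gamma$ translate $\tilde c$ by one period. In the annulus $\HH/\langle w\rangle$, the path $\tilde c$ closes up to a loop $\hat c$ homotopic to the core geodesic. Let $L$ be the image in this annulus of a lift of $\alpha$, and suppose it crosses the runs of $\hat c$ a total of $R_L$ times and the steps $S_L$ times. The first $R_L$ crossings have the same sign, so the algebraic intersection number satisfies
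\[
R_L-S_L\le|L\cdot\hat c|.
\]
As $L$ is a properly immersed line or the core itself, $L\cdot\hat c$ is unchanged when $\hat c$ is homotoped to the core. Thus $|L\cdot\hat c|$ is $1$ if $L$ crosses the core and $0$ otherwise. Summing over all $L$ and using \eqref{eq:lifts} gives $R-S\le i(\alpha,D_\eta^n\gamma)$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.9]
\draw[gray] (0,0)--(9,0) node[right,black]{$E_{j-1}$};
\draw[gray] (0,1)--(9,1) node[right,black]{$E_{j}$};
\draw[gray] (0,2)--(9,2) node[right,black]{$E_{j+1}$};
\draw[very thick,->] (8,-0.5)--(8,0)--(5.7,0)--(5.7,1)--(3.4,1)--(3.4,2)--(1.1,2)--(1.1,2.6) node[left]{$\tilde c$};
\draw[thick,dashed,->] (7.4,-0.5)--(1.8,2.5) node[above right]{$\tilde\alpha$};
\end{tikzpicture}
\caption{A lift of $\alpha$ crosses all the horizontal runs in the same direction.}
\label{fig:stairs}
\end{figure}

\subsection{The proof of Theorem \ref{thm:main}}

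Let $\alpha$ and $\beta$ be $k$-equivalent and let $\eta$ be simple. Choose a $k$-curve $\gamma$ with $i(\gamma,\eta)>0$. For example, take a pair of pants with a boundary curve crossing $\eta$, and in it the figure eight with one lobe wound $k$ times. This is a $k$-curve, and it crosses $\eta$ because it fills the pair of pants.

Every $D_\eta^n\gamma$ is a $k$-curve, so $i(\alpha,D_\eta^n\gamma)=i(\beta,D_\eta^n\gamma)$. The staircase lemma now gives
\[
n\,i(\gamma,\eta)\,\bigl|i(\alpha,\eta)-i(\beta,\eta)\bigr|\le i(\alpha,\gamma)+i(\beta,\gamma)\qquad\text{for all }n\ge1.
\]
Hence $i(\alpha,\eta)=i(\beta,\eta)$. \qed

\section{Telling two curves apart}\label{sec:word}

From here on we also use the classical fact that distinct simple curves are never $0$-equivalent \cite{FLP}.

\subsection{The word lemma}

Let $\gamma$ be a curve and $\eta$ a simple curve crossing it. Choose lifts $A$ of $\gamma$ and $E$ of $\eta$ which cross. Let $a\in\Gamma$ be any element with axis $A$, not necessarily primitive, and let $e$ generate the stabilizer of $E$. Let $H$ be the half-plane bounded by $E$ into which $a$ translates.

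For $t\in\Z$, the element $g_t=ae^t$ maps $H$ onto the smaller half-plane $aH$. Its axis $A_t$ therefore crosses $E$ and $aE$. Note that $A_0=A$. We will use the following remark.
\begin{itemize}
\item[($*$)] The lines $e^uaE$, for $u\in\Z$, are disjoint and equally far from $E$. They therefore cut off disjoint half-planes away from $E$, arranged along $E$ in the order of $u$, and a line crossing $E$ crosses at most one of them. The same holds for the lines $e^ua^{-1}E$.
\end{itemize}
Since $A_t$ crosses $g_t^{-1}E=e^{-t}a^{-1}E$, the axes $A_t$ are distinct. Call a curve \emph{tame} if each of its lifts that crosses both $E$ and $aE$ is one of the $A_t$. Put $g=ae$ and $h=ae^{-1}$.

\begin{lemma}[The word lemma]\label{lem:word}
Let $w$ be a nonempty product of $p$ copies of $g$ and $q$ copies of $h$ in which, read cyclically, the letter changes $\sigma$ times. For every tame curve $\delta$,
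\[
i(\delta,w)=p\,i(\delta,g)+q\,i(\delta,h)-\begin{cases}\sigma&\text{if }\delta=\gamma,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Write $w=g_{s_1}\cdots g_{s_r}$ with $s_j=\pm1$, and extend $(s_j)$ periodically. Define $w_j$ for $j\in\Z$ by $w_0=1$ and $w_j=w_{j-1}g_{s_j}$, and put $E_j=w_jE$. The half-planes $w_jH$ are nested and $wE_j=E_{j+r}$, so the axis of $w$ crosses the $E_j$ in order. Moreover,
\begin{equation}\label{eq:triple}
(E_{j-1},E_j,E_{j+1})=w_j\,(e^{-s_j}a^{-1}E,\ E,\ aE).
\end{equation}
We count the lifts in \eqref{eq:lifts}. Call a lift of $\delta$ \emph{long} if it crosses at least two of the $E_j$, and \emph{short} otherwise.

A short lift crosses the axis of $w$ exactly when, for a necessarily unique $j$, one of the following holds:
\begin{itemize}
\item it misses $E_j$ and $E_{j+1}$ and separates them;
\item it meets $E_j$, misses $E_{j-1}$ and $E_{j+1}$, and separates these two.
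\end{itemize}
By \eqref{eq:triple}, the number of such lifts for a given $j$ depends only on $s_j$.

Now let $W$ be a long lift other than the axis of $w$. It shares no endpoint with this axis, so the lines it crosses form a finite string $E_j,\dots,E_l$ with $l>j$. By tameness, $W=w_jA_t$ for some $t$ such that $A_t$ is a lift of $\delta$. For any such $t$, the line $w_jA_t$ crosses $w_je^{-t}a^{-1}E$, so by ($*$) it misses $E_{j-1}$ exactly when $s_j\ne t$. The lifts $W$ thus correspond to the pairs $(j,t)$ with $A_t$ a lift of $\delta$ and $s_j\neq t$.

Let $l'$ be the first index after $j$ with $s_{l'}\ne t$. Then $W=w_{l'-1}A_t$, which crosses $E_{l'}$ and $w_{l'}e^{t-s_{l'}}aE$. By ($*$) it misses $E_{l'+1}$, so $l=l'$. We can now compare ends. Behind $E_j$, the line $W$ crosses the translate of $E_{j-1}$ by $w_je^{s_j-t}w_j^{-1}$. Beyond $E_l$, it crosses the translate of $E_{l+1}$ by $w_le^{t-s_l}w_l^{-1}$. As $\Gamma$ preserves orientation, all the elements $w_jew_j^{-1}$ translate towards the same side of the axis of $w$. By ($*$), $W$ crosses this axis exactly when $s_j-t$ and $t-s_l$ have opposite signs, that is, when $s_j$ and $s_l$ lie on the same side of $t$.

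If $t\ne0$ this always holds, because $s_j,s_l\in\{\pm1\}\setminus\{t\}$. Such a $t$ contributes one lift for each letter other than $g_t$. The value $t=0$ occurs exactly when $\delta=\gamma$. In that case $l=j+1$ and the condition reads $s_j=s_{j+1}$, so the contribution is $p+q-\sigma$.

Altogether, $i(\delta,w)$ equals $px+qy$, less $\sigma$ if $\delta=\gamma$, where $x$ and $y$ do not depend on $w$. Taking $w=g$ and $w=h$ identifies $x$ and $y$.
\end{proof}

\subsection{The proofs of Theorems \ref{thm:indep} and \ref{thm:infinite}}

\begin{proposition}\label{prop:pair}
Let $\gamma$ be a non-simple curve with at most $M$ self-intersections. There are curves $\mu$ and $\nu$, each with more than $M$ self-intersections, such that $i(\gamma,\mu)=i(\gamma,\nu)+2$ and $i(\delta,\mu)=i(\delta,\nu)$ for every other curve $\delta$ with at most $M$ self-intersections.
\end{proposition}

\begin{proof}
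Choose $\eta$, $A$ and $E$ as above, and let $a_0$ be primitive with axis $A$. We claim that, for $a=a_0^{2N}$ with $N$ large, $A$ is the only lift of a curve with at most $M$ self-intersections that crosses both $E$ and $aE$.

If not, translating by $a_0^{-N}$ gives a sequence of such lifts $W_N\ne A$ converging to $A$. The lifts of curves of bounded length form a locally finite family, so the lengths of the corresponding curves $\delta_N$ tend to infinity. As $\gamma$ is not simple, a long enough segment of $A$ projects to an arc with more than $M$ transverse interior self-crossings. For large $N$ the same is true of the nearby segment of $W_N$. That segment is shorter than $\delta_N$, so $\delta_N$ has more than $M$ self-intersections. This contradiction proves the claim.

With this choice of $a$, every curve with at most $M$ self-intersections is tame. Put
\[
\mu=g^2h^4,\qquad \nu=(gh)^2h^2.
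\]
Both words have $p=2$ and $q=4$, while $\sigma$ equals $2$ and $4$ respectively. The word lemma gives the stated intersection numbers.

To see that $\mu$ and $\nu$ are primitive, we use the theorem of Lyndon and Sch\"utzenberger \cite{LS}: if $x^my^n=z^l$ in a free group and $m,n,l\ge2$, then $x$ and $y$ commute. It applies because a subgroup of $\Gamma$ with three generators has infinite index and is therefore free. Since $g$ and $h$ have different axes, they do not commute, and neither do $gh$ and $h$.

Finally, the axes of $\mu$ and $\nu$ cross $E$, $aE$ and $ae\,aE$. The line $A$ crosses $a^2E$, so by ($*$) it misses $ae\,aE$. These axes thus differ from $A$, and the claim shows that $\mu$ and $\nu$ have more than $M$ self-intersections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:indep}]
Apply the proposition to a $k'$-curve $\gamma$, with $M=\max\{k,k'\}$.
\end{proof}

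\begin{proof}[Proof of Theorem \ref{thm:infinite}]
Let $\alpha\ne\beta$. If both are simple, they are not $0$-equivalent, and by Theorem \ref{thm:main} they are not $k$-equivalent for any $k$. Otherwise, say $\alpha$ is not simple. Apply the proposition to $\gamma=\alpha$, with any $M$ that bounds the self-intersection numbers of $\alpha$ and $\beta$. Then $i(\beta,\mu)=i(\beta,\nu)$ but $i(\alpha,\mu)\ne i(\alpha,\nu)$. So one of $\mu$ and $\nu$ distinguishes $\alpha$ from $\beta$, and it has more than $M$ self-intersections. As $M$ can be arbitrarily large, we are done.
\end{proof}

\section{How complicated must a test curve be?}\label{sec:bound}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Let $\alpha\neq\beta$ have at most $k$ self-intersections. The case $k=0$ is the classical fact recalled above. So let $k\ge1$, in which case $12k+5\le17k$. Lemma \ref{lem:short} below provides a simple curve $\eta$ such that $m=i(\alpha,\eta)$ satisfies $1\le m\le2k+2$. We may assume that $i(\beta,\eta)=m$, since otherwise $k'=0$ works.

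Use the setting of the word lemma with $\gamma=\alpha$ and $a$ primitive. We check that $\alpha$ and $\beta$ are tame. Let $W$ be a lift of either one which crosses $E$ and $aE$. The lifts of $\eta$ that it crosses in between are those separating $E$ from $aE$. Looking at $A$, we see that there are $m-1$ of them. Let $b$ be the primitive element with axis $W$ that translates from $E$ towards $aE$. It shifts the lifts of $\eta$ along $W$ by $m$ places, so $bE=aE$. Hence $b=ae^t$ for some $t$, and $W=A_t$.

The word lemma now shows that
\[
i(\delta,g)+i(\delta,h)-i(\delta,gh)
\]
equals $2$ for $\delta=\alpha$ and $0$ for $\delta=\beta$. So one of $g$, $h$ and $gh$ distinguishes $\alpha$ from $\beta$, and then so does its primitive root.

It remains to draw these three elements. Let $o\in\Sigma$ be the image of $A\cap E$. Smoothing $\alpha\cup\eta$ at $o$ in the two possible ways gives $g$ and $h$, with at most $k+m-1$ crossings. For $gh=aeae^{-1}$, take two parallel copies of each of $\alpha$ and $\eta$, and replace their four crossings near $o$ by four disjoint corners. This draws a commutator of $a$ and $e$. Letting the two copies of $\eta$ cross once turns it into $aeae^{-1}$. The number of crossings is at most
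\[
d=4k+4(m-1)+1\le12k+5 .
\]
Finally, suppose the $n$th power of a $k'$-curve is drawn with at most $d$ crossings. Two parallel copies of the drawing cross at most $2d$ times and at least $2n^2k'$ times, so $k'\le d$.
\end{proof}

\appendix

\section{A simple curve with few crossings}

The loops used here are akin to the theta and dumbbell curves in the appendix of \cite{PX}.

\begin{lemma}\label{lem:short}
If $\alpha$ has at most $k$ self-intersections, then some simple curve $\eta$ satisfies $1\le i(\alpha,\eta)\le2k+2$.
\end{lemma}

\begin{proof}
The image $G$ of the geodesic $\alpha$ is a connected graph. Its first Betti number is at most $k+1$, because a point with $d$ branches adds $d-1$ to that of a circle and accounts for $\binom d2$ self-intersections. Choose a cell decomposition of $\Sigma$ whose $1$-skeleton contains $G$, and a maximal tree $T$ of this skeleton extending a maximal tree of $G$. At most $k+1$ edges of $G$ lie outside $T$.

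The edges dual to those outside $T$ form a graph $Q$ onto which $\Sigma\setminus T$ deformation retracts. Choosing a maximal tree of $Q$ exhibits a neighborhood of $Q$ as a disk with bands, and the bands give generators $x_1,\dots,x_n$ of $\Gamma$. Each $x_u$, and for $u\ne v$ at least one of $x_ux_v$ and $x_ux_v^{-1}$, is represented by an embedded loop that follows each edge of $Q$ at most twice. These loops cross $\alpha$ at most $2k+2$ times. It suffices to show that one of them has positive intersection number with $\alpha$.

Suppose not. The graph $G$ contains an essential embedded cycle $\zeta$, and all our loops then have zero intersection number with $\zeta$. So the corresponding elements each fix a vertex of the tree dual to the lifts of the geodesic homotopic to $\zeta$. If two automorphisms of a tree and their product each fix a vertex, then the two fix a common vertex. Also, finitely many pairwise intersecting subtrees have a common vertex (for both facts see \cite[I.6.5]{Serre}). Hence $\Gamma$ fixes a vertex. This is absurd, since some curve crosses $\zeta$.
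\end{proof}

\end{document}
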